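\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\edits}{\mathcal{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}

\title{A Short Proof of Near-Linear Time Edit Distance\\ for Indel Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x$ be a uniformly random bitstring of length $n$, and let $y$ be obtained from $x$ by random substitutions, insertions and deletions at small constant rates. Ganesh and Sy proved that the edit distance of $x$ and $y$ can be computed exactly, with high probability, in $O(n\ln n)$ time. We give a short proof of their theorem, for a larger range of rates. The algorithm makes one pass over the usual dynamic programming table, and in each row it fills only the $O(\ln n)$ entries around the position of the previous row's minimum. The analysis consists of two applications of Markov's inequality and one exchange argument. The exchange argument shows both that the optimal alignment stays near the true sequence of mutations and that the row minima do.
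\end{abstract}

\section{Introduction}

The edit distance $ED(x,y)$ is the least number of single-character insertions, deletions and substitutions that turn $x$ into $y$. Dynamic programming finds it in quadratic time \cite{WF74}, and logarithmic factors can be saved \cite{MP80}. Saving a polynomial factor would refute the Strong Exponential Time Hypothesis, even for bitstrings \cite{BI15,BK15}. Strings at distance $d$ can be handled in time $O(nd)$ \cite{Ukk85} or $O(n+d^2)$ \cite{LMS98}, but these bounds are still quadratic when a constant fraction of the positions have mutated, as is common for biological sequences. Almost-linear time suffices for a constant-factor approximation \cite{AN20}, and a recent preprint claims the factor $1+\epsilon$ \cite{Ope26}.

Ganesh and Sy \cite{GS20} obtained the exact distance in near-linear time on random inputs. In their model, the \emph{indel channel}, the first string is uniformly random and the second is a randomly mutated copy of it. Medvedev \cite{Med22} surveys this result alongside other ways of analyzing edit distance algorithms. Later work treats the seed-chain-extend heuristic in similar models, first with substitutions only \cite{SY23} and then with indels \cite{GY25}. Those papers bound how much of the mutation history is recovered, rather than computing the edit distance. We know of no proof of the theorem of \cite{GS20} other than the original.

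That proof has two parts. The first builds an approximate alignment by comparing blocks of length $\Theta(\ln n)$, and needs separate estimates for corresponding blocks, unrelated blocks and the drift between blocks. The second shows that an optimal alignment lies near the \emph{canonical} alignment, which is the one traced by the channel. It rewrites the short and long departures from the canonical alignment separately, and takes a union bound over all configurations of long departures.

\subsection{Our Contribution}

We give a self-contained proof that needs neither the approximate alignment nor the count of configurations.

\begin{theorem}[Informal]
Let $x$ be a uniformly random bitstring of length $n$, and let $y$ be the output of an indel channel that makes fewer than $1/8$ edits per bit on average. Then $ED(x,y)$ can be computed with high probability in $O(n\ln n)$ time.
\end{theorem}

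\textbf{Our Techniques.} View alignments as paths through the dynamic programming table. Up to an additive $O(\ln n)$, the canonical alignment pays at most $1/8$ per row on every range of rows. A path that leaves it and uses none of its diagonal edges pays at least $1/6$ per row. Now cut a cheapest path at the diagonal edges it shares with the canonical alignment. No piece can cost more than the corresponding part of the canonical alignment, so each piece spans $O(\ln n)$ rows and wanders $O(\ln n)$ columns away. We look at one piece at a time, so the union bound is only over pairs of rows.

The key observation is that this argument does not need the path to end on the canonical alignment. It applies equally to a cheapest path from the origin to \emph{anywhere} in row $i$. The minimum of row $i$ therefore locates the canonical alignment to within $O(\ln n)$ columns, and the dynamic program can use its own values to decide which part of the next row to fill.

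Several ingredients come from earlier work. From \cite{GS20} we take the model, the canonical alignment, the plan of comparing it with paths that depart from it, and the observations that such paths see fair coins and that deletions can be bounded by geometric runs. Letting the best entries steer the computation is a well-known heuristic, as in X-drop \cite{ZSWM00} and adaptive banding \cite{SK17}; our algorithm is a row-by-row form of the latter. First-moment counts of alignments of random strings go back to \cite{CS75} (see \cite{BS22} for edit distance), and summing over diverging paths with a generating function is standard for convolutional codes \cite{Vit71}. The principle that two cheap alignments must meet unless the string is self-similar is also used in worst-case algorithms \cite{CKW23}. The proofs below do not rely on any result from these papers.

Section~\ref{sec:prelim} states the model and the theorem. Section~\ref{sec:channel} proves the two probability estimates. Section~\ref{sec:alg} gives the exchange argument and the algorithm.

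\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Problem Setup}

Write $\Geo(1-q)$ for the geometric distribution on $\{1,2,\ldots\}$ with mean $1/(1-q)$. The string $x=x_1\cdots x_n$ is uniform in $\{0,1\}^n$, where $n\ge2$. The channel of \cite{GS20} produces $y=y_1\cdots y_m$ by acting at each position $u=1,\ldots,n$ as follows, with fresh randomness for every choice.
\begin{itemize}
\item It flips $x_u$ with probability $p_\rs$.
\item It deletes $x_u$ with probability $q_\rd$ if it deleted $x_{u-1}$, and with probability $p_\rd$ otherwise.
\item It inserts $I_u$ uniformly random bits after position $u$, where $I_u\sim\Geo(1-q_\ri)$ with probability $p_\ri$ and $I_u=0$ otherwise.
\end{itemize}
Let $\edits$ record the flips, the deletions and the lengths $I_u$, but not the values of the inserted bits. Then $\edits$ is independent of $x$. As in \cite{GS20}, the parameters are bounded by constants $\rho=(\rho_\rs,\rho_\rd,\rho_\rd',\rho_\ri,\rho_\ri')$, with $\rho_\rd<1$:
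\begin{equation}\label{eq:bounds}
p_\rs\le\rho_\rs,\qquad
p_\rd\le\rho_\rd,\qquad \frac{1-\rho_\rd}{1-q_\rd}\le\rho_\rd',\qquad
p_\ri\le\rho_\ri,\qquad \frac1{1-q_\ri}\le\rho_\ri'.
\end{equation}
The corresponding bound on the edit rate is
\[
\mu=\rho_\rs+\rho_\ri\rho_\ri'+\frac{\rho_\rd\rho_\rd'}{1-\rho_\rd}.
\]

\begin{theorem}\label{thm:main}
Fix $\rho$ with $\mu<1/8$, and fix $c>0$. There is a deterministic $O(n\ln n)$-time algorithm that, for every channel satisfying \eqref{eq:bounds}, outputs $ED(x,y)$ with probability $1-O(n^{-c})$.
\end{theorem}

This contains the main theorem of \cite{GS20} for all the constants covered there. Their proof requires $\frac32\rho_\rs+\rho_\ri\rho_\ri'+\rho_\rd(\rho_\rd'+1)<0.03485$, which forces $\mu<0.037$, and their substitution-only theorem has $\mu=0.028$. From now on we assume \eqref{eq:bounds} and $\mu<1/8$. Hidden constants depend only on $\rho$ and $c$.

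\subsection{Definitions}

The \emph{dependency graph} has a vertex $(i,j)$ in row $i$ and column $j$, for $0\le i\le n$ and $0\le j\le m$. Edges enter $(i,j)$ from $(i-1,j)$ (vertical, cost $1$), from $(i,j-1)$ (horizontal, cost $1$) and from $(i-1,j-1)$ (diagonal, cost $x_i\oplus y_j$), whenever these vertices exist. The cheapest path from $(0,0)$ to $(n,m)$ has cost $ED(x,y)$.

\begin{definition}
The \textbf{canonical alignment} $A^*$ is the following path from $(0,0)$ to $(n,m)$. For $u=1,\ldots,n$, it takes a vertical edge if $x_u$ was deleted and a diagonal edge otherwise, and then takes $I_u$ horizontal edges. We write $(i,f(i))$ for its first vertex in row $i$, and $C(a,b)$ for the total cost of its edges with both ends in rows $a,\ldots,b$.
\end{definition}

\begin{definition}
An \textbf{anchor} is a diagonal edge of $A^*$. A path is \textbf{stray} if it contains no anchor.
\end{definition}

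A stray path may touch or cross $A^*$. Note that $m$, $A^*$ and $f$ are determined by $\edits$, and that an anchor entering row $i$ ends at $(i,f(i))$.

\section{Properties of the Indel Channel}\label{sec:channel}

We show that the canonical alignment is cheap and that stray paths are expensive. In both lemmas, $0\le a\le b\le n$ and $T>0$ are fixed, and $\ell=b-a$.

\begin{lemma}\label{lem:cheap}
There is a $t>0$, depending only on $\rho$, such that $\Pr[C(a,b)>\ell/8+T]=O(e^{-tT})$.
\end{lemma}

\begin{proof}
The cost $C(a,b)$ is at most the number of bits flipped, deleted or inserted at positions $a,\ldots,b$. Only the deletions are dependent, and we generate them run by run. Let $R_1,R_2,\ldots$ be independent, each distributed as $\Geo(1-q_\rd)$ with probability $p_\rd$ and equal to $0$ otherwise. Starting at $u=1$, delete $R_u$ consecutive bits beginning with $x_u$, keep the next bit, and repeat from the position after it until $x$ is exhausted. This is the channel's deletion process.

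A run starting at $u$ has at most $R_u$ bits. At most one run enters $a,\ldots,b$ from the left. It is determined by the $R_u$ with $u<a$, and by memorylessness its remaining length is stochastically at most $G\sim\Geo(1-q_\rd)$. So $C(a,b)$ is stochastically at most a sum of independent variables
\[
G+Z_0+\cdots+Z_\ell,
\]
where each $Z_r$ is the sum of a flip indicator, a copy of $I_1$ and a copy of $R_1$.

These variables increase stochastically with the five channel parameters, so we may assume equality throughout \eqref{eq:bounds}. Then $\ex Z_r=\mu<1/8$. Since $G$ and $Z_r$ have exponential tails, a small enough $t>0$ gives $\ex e^{tG}<\infty$ and $\ex e^{tZ_r}=1+\mu t+O(t^2)\le e^{t/8}$. By Markov's inequality, the probability in the lemma is at most
\[
\ex e^{tG}\cdot e^{t(\ell+1)/8}\cdot e^{-t(\ell/8+T)}=O(e^{-tT}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:stray}
With probability at least $1-21^{-T}$, every stray path from $(a,f(a))$ to row $b$ costs at least $\ell/6-T$.
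\end{lemma}

\begin{proof}
Condition on $\edits$. This fixes the graph and its stray paths, and leaves only the diagonal costs random.

We claim that the diagonal costs along any fixed stray path are independent fair bits. Let $\xi_r$ be the bit associated with the $r$th edge of $A^*$: a bit of $x$ if the edge is vertical or diagonal, and an inserted bit if it is horizontal. The $\xi_r$ are independent and uniform. Suppose that $A^*$ enters row $i$ by edge number $\sigma(i)$ and column $j$ by edge number $\tau(j)$. Then the diagonal edge into $(i,j)$ costs $\xi_{\sigma(i)}\oplus\xi_{\tau(j)}$, up to a flip fixed by $\edits$, and $\sigma(i)\ne\tau(j)$ unless this edge is an anchor. Both $\sigma$ and $\tau$ are strictly increasing, so $\max\{\sigma(i),\tau(j)\}$ strictly increases from each diagonal edge of the path to the next. Each cost therefore involves a bit $\xi_r$ that no earlier cost involves, which proves the claim.

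Put $z=1/21$. By the claim, $\ex z^{\cost(P)}$ for a stray path $P$ is a product with a factor $(1+z)/2$ for each diagonal edge and a factor $z$ for every other edge. It is enough to consider stray paths $P$ from $(a,f(a))$ that stop on first reaching row $b$. Such a path consists of $\ell$ stages, each made of some number $h\ge0$ of horizontal edges followed by one vertical or diagonal edge. Summing over these paths,
\[
\ex\sum_P z^{\cost(P)}\le\left(\sum_{h\ge0}z^h\Bigl(z+\frac{1+z}2\Bigr)\right)^{\ell}=\Bigl(\frac35\Bigr)^{\ell}\le z^{\ell/6},
\]
where the last step holds because $21\cdot3^6=15309<15625=5^6$. A single path of cost below $\ell/6-T$ makes the sum exceed $z^{\ell/6-T}$. By Markov's inequality this has probability at most $z^T$.
\end{proof}

Set $T=\lceil k\ln n\rceil$, where $k=(c+2)/\min\{t,1\}$. A union bound over the $O(n^2)$ pairs of rows shows that, with probability $1-O(n^{-c})$, the following hold for all $0\le a\le b\le n$:
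\begin{align}
C(a,b)&\le\frac{b-a}8+T,\label{eq:cheap}\\
\cost(Q)&\ge\frac{b-a}6-T\quad\text{for every stray path $Q$ from $(a,f(a))$ to row $b$.}\label{eq:stray}
\end{align}
The rest of the proof is deterministic.

\section{Computing the Edit Distance}\label{sec:alg}

\subsection{Cheapest Paths Stay Near the Canonical Alignment}

Call the set of vertices $(i,j)$ with $|j-f(i)|\le14T$ the \emph{tube}. We will apply the next lemma both when $S$ is a whole row and when $S=\{(n,m)\}$.

\begin{lemma}\label{lem:tube}
Assume \eqref{eq:cheap} and \eqref{eq:stray}. Let $S$ be a subset of one row that contains a vertex of $A^*$. Then every cheapest path from $(0,0)$ to $S$ lies in the tube.
\end{lemma}

\begin{proof}
Remove the anchors from such a path. What remains is a sequence of stray pieces, possibly single vertices, that cover all its vertices. Let $Q$ be a piece. It starts at the origin or at the end of an anchor, so it starts at $(a,f(a))$ for some $a$. Say it ends in row $b$.

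If $Q$ is not the last piece, it ends on $A^*$, and we can replace it by the part of $A^*$ with the same endpoints. If $Q$ is the last piece, we can replace it by following $A^*$ from $(a,f(a))$ to $S$. In both cases the result is a path from $(0,0)$ to $S$, and the replacement costs at most $C(a,b)$. Since the original path is cheapest,
\[
\frac{b-a}6-T\le\cost(Q)\le C(a,b)\le\frac{b-a}8+T.
\]
Hence $b-a\le48T$, and so $\cost(Q)\le C(a,b)\le7T$.

Let $(i,j)$ be a vertex of $Q$. Both $(i,j)$ and $(i,f(i))$ are reached from $(a,f(a))$ at cost at most $7T$, along $Q$ and $A^*$ respectively. An edge changes the difference between column and row by at most its cost. So $j-i$ and $f(i)-i$ are both within $7T$ of $f(a)-a$, and $|j-f(i)|\le14T$.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:band} evaluates the usual recurrence on a moving window. Terms that refer to entries it has not computed count as $\infty$, and ties are broken in any fixed way.

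\begin{algorithm}[ht]
\caption{Edit Distance with an Adaptive Band}\label{alg:band}
\begin{algorithmic}[1]
\State $D(0,0)\gets0$ and $g_{-1}\gets0$
\For{$i=0,1,\ldots,n$}
  \State $W_i\gets\{j:0\le j\le m,\ |j-g_{i-1}|\le30T\}$
  \For{$j\in W_i$ in increasing order, skipping $(i,j)=(0,0)$}
    \State $D(i,j)\gets\min\{D(i-1,j)+1,\ D(i,j-1)+1,\ D(i-1,j-1)+(x_i\oplus y_j)\}$
  \EndFor
  \State $g_i\gets$ a column $j\in W_i$ minimizing $D(i,j)$
\EndFor
\State \Return $D(n,m)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm computes at most $60T+1$ entries per row, each in constant time, so it takes $O(n\ln n)$ time on every input. Call $\{(i,j):j\in W_i\}$ the \emph{band}. Each $D(i,j)$ is the least cost of a path from $(0,0)$ to $(i,j)$ within the band.

Assume \eqref{eq:cheap} and \eqref{eq:stray}, which hold with probability $1-O(n^{-c})$. We show by induction on the rows that the band contains the tube. This is true in row $0$, since $f(0)=0=g_{-1}$. Suppose it is true in rows $0,\ldots,i$, where $i<n$. By Lemma~\ref{lem:tube} with $S$ equal to row $i$, the band contains a cheapest path from $(0,0)$ to row $i$. So the path that attains $D(i,g_i)$ is also a cheapest path to row $i$ in the whole graph, and the same lemma gives $|g_i-f(i)|\le14T$. Also, by \eqref{eq:cheap},
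\[
0\le f(i+1)-f(i)\le C(i,i)+1\le2T.
\]
Every tube vertex in row $i+1$ is therefore within $14T+2T+14T=30T$ columns of $g_i$. This completes the induction.

Finally, by Lemma~\ref{lem:tube} with $S=\{(n,m)\}$, a cheapest path from $(0,0)$ to $(n,m)$ lies in the tube, and hence in the band. Thus $D(n,m)=ED(x,y)$.
\end{proof}

\begin{thebibliography}{ZSWM00}

\bibitem[AN20]{AN20}
A.~Andoni and N.~S. Nosatzki.
Edit distance in near-linear time: it's a constant factor.
In \emph{FOCS}, 2020. arXiv:2005.07678.

\bibitem[BI15]{BI15}
A.~Backurs and P.~Indyk.
Edit distance cannot be computed in strongly subquadratic time (unless SETH is false).
In \emph{STOC}, 2015.

\bibitem[BK15]{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{FOCS}, 2015.

\bibitem[BS22]{BS22}
G.~Bilardi and M.~Schimd.
Computable bounds and Monte Carlo estimates of the expected edit distance.
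arXiv:2211.07644, 2022.

\bibitem[CKW23]{CKW23}
A.~Cassis, T.~Kociumaka, and P.~Wellnitz.
Optimal algorithms for bounded weighted edit distance.
In \emph{FOCS}, 2023. arXiv:2305.06659.

\bibitem[CS75]{CS75}
V.~Chv\'atal and D.~Sankoff.
Longest common subsequences of two random sequences.
\emph{Journal of Applied Probability}, 12, 1975.

\bibitem[GS20]{GS20}
A.~Ganesh and A.~Sy.
Near-linear time edit distance for indel channels.
In \emph{WABI}, LIPIcs 172, pages 17:1--17:18, 2020. arXiv:2007.03040.

\bibitem[GY25]{GY25}
S.~Gibson and Y.~W. Yu.
Incorporating indel channels into average-case analysis of seed-chain-extend.
arXiv:2512.05247, 2025.

\bibitem[LMS98]{LMS98}
G.~M. Landau, E.~W. Myers, and J.~P. Schmidt.
Incremental string comparison.
\emph{SIAM Journal on Computing}, 27(2):557--582, 1998.

\bibitem[Med22]{Med22}
P.~Medvedev.
Theoretical analysis of edit distance algorithms: an applied perspective.
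arXiv:2204.09535, 2022.

\bibitem[MP80]{MP80}
W.~J. Masek and M.~S. Paterson.
A faster algorithm computing string edit distances.
\emph{Journal of Computer and System Sciences}, 20(1), 1980.

\bibitem[Ope26]{Ope26}
OpenAI.
An almost-linear approximation scheme for edit distance.
Preprint, \url{github.com/openai/math}, 2026.

\bibitem[SK17]{SK17}
H.~Suzuki and M.~Kasahara.
Acceleration of nucleotide semi-global alignment with adaptive banded dynamic programming.
bioRxiv preprint, 2017.

\bibitem[SY23]{SY23}
J.~Shaw and Y.~W. Yu.
Proving sequence aligners can guarantee accuracy in almost $O(m\log n)$ time through an average-case analysis of the seed-chain-extend heuristic.
\emph{Genome Research}, 33, 2023.

\bibitem[Ukk85]{Ukk85}
E.~Ukkonen.
Algorithms for approximate string matching.
\emph{Information and Control}, 64, 1985.

\bibitem[Vit71]{Vit71}
A.~J. Viterbi.
Convolutional codes and their performance in communication systems.
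\emph{IEEE Transactions on Communication Technology}, 19(5), 1971.

\bibitem[WF74]{WF74}
R.~A. Wagner and M.~J. Fischer.
The string-to-string correction problem.
\emph{Journal of the ACM}, 21(1), 1974.

\bibitem[ZSWM00]{ZSWM00}
Z.~Zhang, S.~Schwartz, L.~Wagner, and W.~Miller.
A greedy algorithm for aligning DNA sequences.
\emph{Journal of Computational Biology}, 7(1/2):203--214, 2000.

\end{thebibliography}

\end{document}
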